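# Criterion for reentrance and shape of the ferromagnetic boundary in mixed $p$-spin Ising spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Below the multicritical point of a spin glass, the boundary of the ferromagnetic phase is either vertical or reentrant. We prove a criterion that decides between the two for every finite mixture of fully connected Ising interactions and at every positive temperature below that point. The boundary lies at the multicritical bias if and only if the paramagnet is marginally stable at its transition and the spin glass is marginally stable at zero overlap. A model with two- and three-body couplings is thereby shown to be reentrant at all these temperatures although its transition is continuous. For the pure $p$-spin model, we find the limit shape of the boundary as $p\to\infty$ and prove that it is strictly monotone down to any fixed fraction of the transition temperature when $p$ is large. We also write the curvature at the triple point as a Gram determinant, which proves its positivity for all real $p>2$.

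## I. Introduction

Cooling a spin glass with a ferromagnetic bias can destroy its magnetization. Gauge symmetry allows this reentrance. It only forbids the ferromagnetic (FM) phase from extending to biases smaller than that of the multicritical point M on the Nishimori line (NL) [1]. Whether the boundary with the spin glass (SG) phase actually bends is a finer question, which has been linked to temperature chaos [2].

For the $p$-spin model of Nishimori and Wong [3], a small bending was seen at $p=3$ by Zdeborová and Krzakala [4]. Nishimori [5] expressed the curvature at M, within the replica method, through a difference of specific heats. He found it positive numerically for $3\le p\le12$ and asymptotically as $p\to2^+$ and $p\to\infty$. A proof for all $p>2$ and the exclusion of a third phase were left open. He has since treated the Potts gauge glass at the replica level, with an analytic proof of the sign at a nondegenerate triple point [6].

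The strongest rigorous results known to us are due to Pei [7]. For each integer $p\ge3$, he gave a computer-assisted proof of reentrance near M by comparing two temperatures, and he certified one colder instance each for $p=3$ and $4$. That work constructs no boundary curve and leaves real $p$ open. Building on Refs. [8,9], Pei also proved Toulouse's prediction [10] that the boundary of the Sherrington–Kirkpatrick (SK) model is vertical.

These examples might suggest that the order of the transition decides the shape. Theorem 1 gives the actual criterion for all mixtures, and shows that a continuous transition is not enough for verticality. The proof makes no assumption on the pattern of replica symmetry breaking (RSB). Its idea is that a ferromagnet tying with the SG at the multicritical bias would make upward fluctuations of the unbiased free energy too likely. The rarity of such fluctuations in zero field was studied in Ref. [11]. We also use the decomposition of the Hamiltonian at fixed magnetization familiar from Ref. [12].

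Section II formulates the problem, and Sec. III proves the criterion. Section IV determines the boundary of the pure model near M and at large $p$. Section V concludes, and technical steps are collected in the Appendices.

## II. Formulation of the problem and the multicritical point

### A. Model

Let $\xi(t)=\sum_{k\ge2}c_k^2t^k$ be a nonzero polynomial, and put $\theta(t)=t\xi'(t)-\xi(t)$. For $\sigma\in\{\pm1\}^N$, define
$$s(\sigma)=\bigl(c_kN^{-(k-1)/2}\sigma^{\otimes k}\bigr)_k,\qquad X(\sigma)=\langle J,s(\sigma)\rangle,$$
where $J$ is a standard Gaussian vector. The covariance of $X$ is $N\xi(R)$, with $R$ the overlap. With $m(\sigma)=N^{-1}\sum_i\sigma_i$ and bias $\gamma=2j_0\ge0$, the partition function is
$$Z(\beta,\gamma)=\sum_\sigma e^{\beta[X(\sigma)+\gamma N\xi(m(\sigma))]}.$$
The bias shifts $J$ by $\gamma s(\mathbf 1)$, and the NL is $\gamma=\beta$. For $\xi=t^p/2$, the mean and covariance of the energy differ by $O(1)$ from those in Refs. [3,5], so all limiting free energies agree.

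### B. Variational formula

For a distribution function $\alpha$ on $[0,1]$, let $\Phi=\Phi_\alpha$ solve
$$\Phi_t+\tfrac12\beta^2\xi''(\Phi_{yy}+\alpha\Phi_y^2)=0,\qquad \Phi(1,y)=\ln2\cosh y.$$
The limit of $N^{-1}\mathbb E\ln\sum_\sigma e^{\beta X+hNm}$ is given by the Parisi formula [13],
$$P(\beta,h)=\min_\alpha\mathcal P(\alpha,h),\qquad \mathcal P(\alpha,h)=\Phi(0,h)-\frac{\beta^2}2\int_0^1t\xi''\alpha\,dt.$$
Let $dY=\beta^2\xi''\alpha\Phi_y\,dt+\beta\sqrt{\xi''}\,dB$ with $Y_0=h$, and set
$$\Gamma(t)=\mathbb E\,\Phi_y(t,Y_t)^2,\qquad I(t)=\frac{\beta^2}2\int_0^t\xi''(s)[\Gamma(s)-s]\,ds.$$
We use the following known facts [14–16].

1. The minimizer is unique, and $\mathcal P$ is Lipschitz in $\alpha\in L^1$. The function $\Phi$ is even in $y$, its $y$ derivatives are bounded and jointly continuous in $(\beta,\alpha,t,y)$, and $0<\Phi_{yy}\le1-\Phi_y^2$.
2. Along $Y$, $\Phi_y$ is a martingale and $\Phi_{yy}$ has drift $-\beta^2\xi''\alpha\Phi_{yy}^2$. In particular, $\Gamma'=\beta^2\xi''\,\mathbb E\Phi_{yy}^2$.
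3. The function $\alpha$ is the minimizer if and only if $d\alpha$ is carried by the maximizers of $I$. Then $\Gamma(t)=t$ on its support, and $\partial_hP=\Phi_y(0,h)$.
4. For $h=0$, the support of the minimizer contains $0$.

Since $P$ is differentiable in $h$, the Gärtner–Ellis theorem identifies the free energy at magnetization $m$ as $\Psi(\beta,m)=\inf_h[P(\beta,h)-hm]$ (compare Ref. [17]). This function is even, concave and continuous, and its slope tends to $-\infty$ as $m\to1$. Hence
$$\varphi(\beta,\gamma):=\lim_{N\to\infty}\frac1N\mathbb E\ln Z=\max_{0\le m\le1}[\Psi(\beta,m)+\beta\gamma\xi(m)].$$
A nonzero maximizer is smaller than $1$ and satisfies
$$m=\partial_hP(\beta,h)\le h,\qquad h=\beta\gamma\xi'(m).\tag{1}$$
The magnetization vanishes for $\gamma<\gamma_c$ and is macroscopic for $\gamma>\gamma_c$, where
$$\gamma_c(\beta)=2j_c(T)=\inf_{0<m\le1}\frac{P(\beta,0)-\Psi(\beta,m)}{\beta\xi(m)},\qquad T=1/\beta.\tag{2}$$

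### C. Characterization of the multicritical point

With $z$ a standard Gaussian variable, define
$$\mu(\Lambda)=\mathbb E\tanh(\Lambda+\sqrt\Lambda z)=\mathbb E\tanh^2(\Lambda+\sqrt\Lambda z),\qquad W(\Lambda)=\mathbb E\ln\cosh(\Lambda+\sqrt\Lambda z)-\Lambda/2,$$
so that $W'=\mu/2$. For $\alpha\equiv1$ and $h=0$, we have $\Gamma=\mu(\beta^2\xi')$, and $I$ equals
$$w_\beta(t)=W(\beta^2\xi'(t))-\beta^2\theta(t)/2.$$
Since $\mu$ increases, $w_\beta\le0$ holds exactly for $\beta$ up to a value $\beta_c=1/T_c$. By fact 3, this is the range in which $P(\beta,0)$ equals $\varphi_{\rm PM}=\ln2+\beta^2\xi(1)/2$. Expansion at $t=0$ gives $\xi''(0)\beta_c^2\le1$.

The point M is $\gamma=\beta=\beta_c$, and $j_{\rm M}=\beta_c/2$. We write
$$w=w_{\beta_c},\qquad \Lambda_u=\beta_c^2\xi'(|u|),\qquad \mathcal Z=\{u\in(0,1]:w(u)=0\}.$$
As $w'(1)<0$, every $u\in\mathcal Z$ is an interior maximum, and thus $\mu(\Lambda_u)=u$. Appendix B proves the following.

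> **Lemma 1.** The set $\mathcal Z$ is finite, and $w(u)\le-cu^d$ near $0$ for some $c>0$ and integer $d$. If $\xi$ is a monomial, $\mathcal Z$ has at most one point.

The trial pair $\alpha=\mathbf 1_{[m,1]}$, $h=\beta^2\xi'(m)$ gives the bound
$$\Psi(\beta,m)+\beta^2\xi(m)\le\varphi_{\rm PM}+w_\beta(m).\tag{3}$$
In particular, the magnetization on the NL vanishes continuously at M when $\mathcal Z$ is empty.

## III. Criterion for reentrance

Let $\alpha_\beta$ be the minimizer in zero field. The equilibrium susceptibility is $\chi(\beta)=\beta\int_0^1\alpha_\beta\,dt$. We shall see that $\xi''(0)\chi^2\le1$, with equality meaning marginal stability at zero overlap.

> **Theorem 1.** For every mixture $\xi$ and every $\beta>\beta_c$, we have $\beta_c\le\gamma_c(\beta)<\beta$. Moreover,
> $$\gamma_c(\beta)=\beta_c\iff \xi''(0)\beta_c^2=1\ \text{ and }\ \xi''(0)\chi(\beta)^2=1.$$

When the condition fails, each bias $\gamma\in(\beta_c,\gamma_c(\beta))$ gives a ferromagnet at temperature $1/\gamma$ and no magnetization at the lower temperature $1/\beta$. The main step excludes coexistence at the multicritical bias.

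> **Proposition.** If $\beta>\beta_c$ and $0<m\le1$, then $\Psi(\beta,m)+\beta\beta_c\xi(m)<P(\beta,0)$.

In Secs. III A–C we assume that this fails for some $m$ and derive a contradiction. Because of the infinite slope of $\Psi$ at $1$, we may take $m<1$.

### A. Gauge identity and perturbation of the disorder

Put $L=2^{-N}e^{-N\gamma^2\xi(1)/2}Z(\gamma,\gamma)$. As a function of the biased couplings $J+\gamma s(\mathbf 1)$, this is the density of their gauge-averaged law with respect to the unbiased law. Partition functions are gauge invariant, so
$$\mathbb E\bigl[Z(\beta,\gamma)^n/L\bigr]=\mathbb E\,Z(\beta,0)^n,\qquad \mathbb E\ln L\ge0.\tag{4}$$
We now set $\gamma=\beta_c$. For any law $Q$ of $J$, with relative entropy $D(Q)$ to the standard Gaussian law, the entropy inequality and Eq. (4) give
$$n\,\mathbb E_Q\ln Z(\beta,\beta_c)\le\mathbb E_Q\ln L+D(Q)+\ln\mathbb E\,Z(\beta,0)^n.\tag{5}$$
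For $0<n<1$, Appendix A bounds the last term:
$$\limsup_{N\to\infty}\frac1N\ln\mathbb E\,Z(\beta,0)^n\le n\,\mathcal P(\max(\alpha_\beta,n),0)=nP(\beta,0)+o(n^2).\tag{6}$$
The equality, as $n\to0$, follows from facts 1 and 4. Indeed $\alpha_\beta(t)>0$ for all $t>0$, so $\|\max(\alpha_\beta,n)-\alpha_\beta\|_1=o(n)$.

To construct $Q$, write $\sigma=u\mathbf 1+\sigma^\perp$ on the slice $m(\sigma)=u$. Sorting the terms of $X$ by their degree in $\sigma^\perp$ gives three independent parts,
$$X(\sigma)=X_0(u)+\sum_i\eta_i(u)(\sigma_i-u)+X'(\sigma).$$
On the slice, $X'$ has covariance $N\zeta_{u^2}(R)$, where
$$\zeta_r(t)=\xi(t)-\xi(r)-\xi'(r)(t-r).$$
The component of $\eta$ along $\mathbf 1$ does not affect $X$. We supply it with auxiliary Gaussian variables, included in $J$, so that the processes $\eta_i(\cdot)$ are independent with covariance $\xi'(uu')$.

The variables $g_i=\eta_i(m)/\sqrt{\xi'(m^2)}$ are the coordinates of $J$ along orthonormal vectors $e_i$. Let $g$ be a standard Gaussian variable. For a smooth, compactly supported $v$ with $\mathbb Ev(g)=0$, let $Q$ be the law of
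$$J^\delta=J+\delta\sum_iv(g_i)e_i.$$
For small $\delta$, the identity $\mathbb E[gv]=\mathbb Ev'$ gives
$$D(Q)=N\,\mathbb E\bigl[\delta gv+\tfrac12\delta^2v^2-\ln(1+\delta v')\bigr]\le CN\delta^2.\tag{7}$$

The perturbation leaves $X_0$ and $X'$ unchanged. It adds $\delta k_uv(g_i)$ to $\eta_i(u)$, where $k_u=\xi'(um)/\sqrt{\xi'(m^2)}$. Let $\psi_N(\beta,u,\delta)=N^{-1}\mathbb E_Q\ln\sum_{m(\sigma)=u}e^{\beta X}$. Applying Eq. (A1) conditionally on $\eta$, we obtain, for any $\alpha$ and $h$ and uniformly in $u$,
$$\psi_N\le\mathbb E\,\Phi_\alpha\bigl(u^2,\,h+\beta\eta_1(u)+\beta\delta k_uv(g_1)\bigr)-hu-\frac{\beta^2}2\int_{u^2}^1t\xi''\alpha\,dt+o(1).\tag{8}$$

### B. Independence of the responses

Choose $h$ with $\partial_hP(\beta,h)=m$, and let $\alpha$ be the minimizer at $(\beta,h)$. Since $\Gamma\ge\Gamma(0)=m^2$, fact 3 shows that $\alpha=0$ on $[0,m^2)$. Define
$$f(g)=\partial_y\Phi_\alpha(m^2,h+bg),\qquad b=\beta k_m,$$
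$$f_u(g)=\mathbb E_z\tanh\Bigl(\Lambda_u+b_ug+\sqrt{\Lambda_u-b_u^2}\,z\Bigr),\qquad b_u=\operatorname{sgn}(u)\,\beta_ck_u.$$
These functions describe how the cold ferromagnet and the states on the NL respond to the perturbation. Their means are $\mathbb Ef(g)=m$ and $\mathbb Ef_u(g)=\mu(\Lambda_u)$.

> **Lemma 2.** The functions $1,g,\dots,g^d$, $f$, and $f_u$ with $u\in\mathcal Z$ are linearly independent.

*Proof.* The functions $f$ and $f_u$ tend to $\pm1$ at $\pm\infty$, so the polynomial part of any linear relation vanishes.

As $g\to\infty$, $1-f_u(g)\sim C_ue^{-2b_ug}$. The rates $b_u$ are distinct, so the $f_u$ are independent. It remains to exclude $f=\sum_ua_uf_u$.

The function $f$ is odd about $y=-h/b$, and $f_u$ is odd about $y_u=-\Lambda_u/b_u$. Reflecting the relation about $y$ and adding gives
$$\sum_ua_u\bigl[f_u(g)-f_u(g+2y_u-2y)\bigr]=0.$$
The terms with $y_u\ne y$ decay at distinct rates. Hence $y_u=y$ whenever $a_u\ne0$.

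Now $y_u$ is proportional to $\xi'(u)/\xi'(um)$. If $\xi$ is not a monomial, $t\xi''/\xi'$ increases strictly, and so does this ratio. If $\xi$ is a monomial, Lemma 1 applies. In both cases at most one term survives, and the limit at infinity forces $f=f_u$. Taking means gives $m=\mu(\Lambda_u)=u$.

Finally, $1-\Phi_y(t,y)=\mathbb E[1-\tanh Y_1\mid Y_t=y]$, and $Y_1-y$ is a Gaussian variable plus a bounded one. Thus $1-f(g)$ lies between two positive multiples of $e^{-2bg}$ for large $g$. The identity $f=f_m$ then requires $b=b_m$, that is, $\beta=\beta_c$. This is excluded. ∎

By Lemma 2, we can choose $v$ so that
$$b\,\mathbb E[vf]=1,\qquad b_u\mathbb E[vf_u]=-1\quad(u\in\mathcal Z),\qquad \mathbb E[vg^j]=0\quad(0\le j\le d).\tag{9}$$

### C. Proof of the Proposition

*The cold ferromagnet gains at first order.* By the meaning of $\Psi$ and Gaussian concentration, there are slices $m_N\to m$ with $\liminf\psi_N(\beta,m_N,0)\ge\Psi(\beta,m)$. With $(\alpha,h)$ as in Sec. III B, Eqs. (8) and (9) give
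$$\limsup\psi_N(\beta,m_N,-\delta)\le\Psi(\beta,m)-\delta+C\delta^2.$$
Since $J^\delta$ is affine in $\delta$, $\psi_N$ is convex in $\delta$, and $\psi_N(\delta)\ge2\psi_N(0)-\psi_N(-\delta)$. Our assumption on $m$ therefore yields
$$\liminf\frac1N\mathbb E_Q\ln Z(\beta,\beta_c)\ge P(\beta,0)+\delta-C\delta^2.\tag{10}$$

*The likelihood ratio does not.* Apply Eq. (8) at $\beta_c$, with $\alpha=\mathbf 1_{[|u|,1]}$ and $h=\operatorname{sgn}(u)\Lambda_u$. The contribution of slice $u$ to $N^{-1}\mathbb E_Q\ln L$ is at most
$$w(|u|)-\beta_c^2[\xi(|u|)-\xi(u)]+\delta\,a(u)+C\delta^2+o(1),\qquad a(u)=b_u\mathbb E[vf_u].$$
For small $\delta>0$, the sum of the first three terms is nonpositive for every $u\in[-1,1]$:

- Near $\mathcal Z$, $a(u)<0$ by Eq. (9). For even $\xi$, $a$ is even, so the same holds near $-\mathcal Z$.
- Near $0$, the vanishing moments of $v$ and Taylor's formula give $|a(u)|\le C|b_u|^{d+2}\le C'|u|^{d+2}$, whereas $w(|u|)\le-c|u|^d$.
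- Elsewhere, the sum of the first two terms is bounded above by a negative constant.

There are $N+1$ slices, and the logarithm of each slice sum is $O(\sqrt N)$-Lipschitz in $J$. Gaussian concentration thus gives
$$\limsup\frac1N\mathbb E_Q\ln L\le C\delta^2.\tag{11}$$

Inserting Eqs. (6), (7), (10) and (11) into Eq. (5), we obtain $n\delta\le C\delta^2+o(n^2)$, with $C$ independent of $n$ and $\delta$. This is false for $\delta=n/(2C)$ and small $n$. ∎

### D. Proof of Theorem 1

The Proposition gives $\gamma_c\ge\beta_c$. The inequality in Eq. (4) gives $\varphi(\beta,\beta)\ge\varphi_{\rm PM}>P(\beta,0)$, so $\gamma_c<\beta$.

The ratio in Eq. (2) is continuous and strictly larger than $\beta_c$ on $(0,1]$. Hence $\gamma_c=\beta_c$ exactly when the ratio tends to $\beta_c$ as $m\to0$. We compute its limit as was done for the SK model in Refs. [7,8].

By compactness and uniqueness, the minimizer depends continuously on $h$. Thus $\partial_hP=\chi_0h+o(h)$, where $\chi_0=\Phi_{yy}(0,0)$ is evaluated at $\alpha_\beta$. Facts 2 and 3 give
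$$\chi_0=1-\Gamma(1)+\int\alpha_\beta\,d\Gamma=1-\int t\,d\alpha_\beta=\chi/\beta.$$
It follows that $P(\beta,0)-\Psi(\beta,m)\sim m^2/(2\chi_0)$. The limit is therefore $1/(\xi''(0)\chi)$, and is infinite if $\xi''(0)=0$.

Since $0$ maximizes $I$, we have $\Gamma'(0)=\xi''(0)\chi^2\le1$. Consequently,
$$\frac1{\xi''(0)\chi}\ge\frac1{\sqrt{\xi''(0)}}\ge\beta_c,$$
and the two conditions in the theorem are the two cases of equality. ∎

### E. Consequences

> **Corollary.** If $\xi''(0)\beta_c^2<1$, or if $\xi'''(0)\ge2\xi''(0)$, then $j_c(T)>j_{\rm M}$ for all $0<T<T_c$.

*Proof.* Only the second case with $\xi''(0)>0$ needs an argument. Suppose $\xi''(0)\chi^2=1$. Fact 2 gives $(\mathbb E\Phi_{yy}^2)'=\beta^2\xi''\,\mathbb E[\Phi_{yyy}^2-2\alpha_\beta\Phi_{yy}^3]$, and $\Phi_{yyy}(0,0)=0$. Hence
$$\Gamma'(0)=1,\qquad \Gamma''(0^+)=\frac{\xi'''(0)}{\xi''(0)}-\frac{2\alpha_\beta(0)}{\chi_0}.$$
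For $\beta>\beta_c$, $\alpha_\beta(0)<1$, while $\alpha_\beta=1$ near $t=1$. Thus $\alpha_\beta(0)<\int\alpha_\beta\,dt=\chi_0$ and $\Gamma''(0^+)>0$. Then $I>0$ just to the right of $0$, contrary to facts 3 and 4. ∎

Every mixture without a two-body term is therefore reentrant at all $0<T<T_c$. For the SK model, $\beta_c=1$ and $\chi=1$ [9], and Theorem 1 returns the vertical boundary of Ref. [7].

A different behavior occurs for
$$\xi(t)=t^2/2+t^3/3.$$
Appendix B shows that $\mu+\mu^2<\Lambda$ for $\Lambda>0$, which means $\mu(\xi'(t))<t$ on $(0,1]$. Thus $\beta_c=1$ and $\mathcal Z$ is empty, so the transition at M is continuous, as in the SK model. Yet $\xi'''(0)=2\xi''(0)$, and the boundary is reentrant at every $0<T<1$.

## IV. Shape of the boundary in the pure model

We now take $\xi=t^p/2$ with $p>2$, so that M is a triple point. It is fixed by the positive root $\Lambda_c$ of
$$W(\Lambda)=\frac{p-1}{2p}\Lambda\mu(\Lambda),\tag{12}$$
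with $\mu_c=\mu(\Lambda_c)$ and $\Lambda_c=\beta_c^2\xi'(\mu_c)$. Appendix B shows that the root is unique and that the replicon eigenvalue $\lambda_{\rm M}=1-(p-1)\Lambda_c\mu'(\Lambda_c)/\mu_c$ is positive.

The one-step RSB and replica-symmetric functionals of Ref. [5] are
$$\varphi_{\rm SG}(q,x)=\mathcal P\bigl(x\mathbf 1_{[0,q)}+\mathbf 1_{[q,1]},0\bigr),\qquad \varphi_{\rm FM}(m,q)=\mathcal P\bigl(\mathbf 1_{[q,1]},\beta\gamma\xi'(m)\bigr)-\beta\gamma\theta(m).$$
Stationarity of the first means $\Gamma(q)=q$ and $I(q)=0$. For the second, it means $\Gamma(q)=q$ and $m=\Phi_y(0,h)$. Hats denote the stationary values on the branches through M.

### A. Expansion around the triple point

It was shown in Ref. [5] that, when the branches are nondegenerate, the crossing $\hat\varphi_{\rm FM}=\hat\varphi_{\rm SG}$ is the curve
$$j_0=j_{\rm M}+K(T_c-T)^2+O((T_c-T)^3),\qquad K=\frac{\beta_c(C_{\rm SG}-C_{\rm FM})}{2\mu_c^p}.\tag{13}$$
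In this subsection we drop the subscript on $\Lambda_c$ and $\mu_c$. With $h=\Lambda+\sqrt\Lambda z$, put
$$\ell=\ln2\cosh h,\quad e=h\tanh h,\quad \mu_4=\mathbb E\tanh^4h,\quad B=1-3\mu+2\mu_4,\quad \Omega=(p-1)\Lambda/\mu.$$

> **Theorem 2.** For every real $p>2$, the branches are nondegenerate and
> $$C_{\rm SG}-C_{\rm FM}=\frac{\operatorname{Var}\ell\,\operatorname{Var}e-\operatorname{Cov}(\ell,e)^2}{p\,(\operatorname{Var}\ell-2W)\,(1-\Omega B)}>0.\tag{14}$$
> For every integer $p\ge3$, the crossing (13) is the equilibrium boundary $j_c(T)$ on an interval below $T_c$.

*Proof.* Write $V=\operatorname{Var}\ell$, $U=\operatorname{Var}e$ and $a=\Lambda\mu/p$, so that $2W=(p-1)a$. Equation (B2) gives
$$\operatorname{Cov}(\ell,e)=pa,\qquad U=\Lambda\mu+\Lambda^2B.$$
Since $\mu'=1-2\mu+\mu_4$, we have
$$1-\Omega B=p-\frac{(p-1)U}{pa}=\lambda_{\rm M}+\Omega(\mu-\mu_4)>0.\tag{15}$$
The function $\ell$ is not affine in $e$, so the Cauchy–Schwarz inequality gives $UV>p^2a^2$. Together with Eq. (15), this implies $V>(p-1)a=2W$.

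The FM Hessian of Ref. [5] has determinant $-\Omega^2\lambda_{\rm M}(1-\Omega B)/2$, and its entries sum to $-\Omega\lambda_{\rm M}/2$. The Jacobian of the regularized SG equations there is $-\Omega\lambda_{\rm M}(V-2W)/2$. Both determinants are nonzero, so the branches are analytic. Also $dx/d\beta=-a/[\beta_c(V-2W)]<0$ at M, so $x<1$ below $T_c$.

The coefficients in the formula $C_{\rm SG}-C_{\rm FM}=\beta_c^2(A_{\rm FM}-A_{\rm SG})$ of Ref. [5] now reduce to
$$\beta_c^2A_{\rm SG}=\frac{a^2}{V-(p-1)a},\qquad \beta_c^2A_{\rm FM}=a+\frac{\Lambda^2B}{1-\Omega B}=\frac U{p(1-\Omega B)}.$$
Subtracting and using Eq. (15) gives Eq. (14).

For integer $p$, we check the optimality condition in fact 3. The function $\Gamma$ depends continuously in $C^1$ on the parameters, so simple zeros of $\Gamma(t)-t$ persist near M.

*SG side* (see also Ref. [18]). At M, $\Gamma=\mu(\beta_c^2\xi')$. By Appendix B(b), $\Gamma/t$ first increases and then decreases. Thus $\Gamma-t$ has exactly three zeros $0<t_1<\mu$, all simple, followed by the signs $-,+,-$. Near M, $I$ can therefore be maximal only at $0$ and $q$, where it vanishes. Hence $P(\beta,0)=\hat\varphi_{\rm SG}$.

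*FM side.* At M and for $t\ge\mu$, $\Gamma$ is the same function as on the SG side. So $\Gamma<t$ for $t>\mu$, and $\Gamma'(\mu)=1-\lambda_{\rm M}<1$. For $t\le\mu$, $\Phi_{yy}$ is a martingale. As a function of $\xi'(t)$, $\Gamma$ is then convex and $t$ is concave, which gives $\Gamma>t$ on $[0,\mu)$. The single simple zero persists, so the minimizer is replica symmetric for $(\beta,h)$ near $(\beta_c,\Lambda)$.

*Other magnetizations.* The infimum in Eq. (2) is attained at some $m_\beta$, which stays away from $0$ by Eq. (1). Let $\beta\downarrow\beta_c$. Then $\gamma_c\to\beta_c$, and Eq. (3) places every limit point of $m_\beta$ in $\mathcal Z=\{\mu\}$. By Eq. (1) and local uniqueness, $m_\beta$ lies on the FM branch. Hence $\hat\varphi_{\rm FM}=\hat\varphi_{\rm SG}$ at $\gamma=\gamma_c$. ∎

### B. Limit shape at large $p$

For $\tau=T/T_c$, define
$$\ell_\tau(y)=|y|+\tau\ln(1+e^{-2|y|/\tau}),\qquad D_\tau=\ell_\tau-\ell_1,\qquad \mathcal S(\tau)=\int_{-\infty}^\infty\bigl(e^{D_\tau}-1-D_\tau\bigr)\cosh y\,dy.$$

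> **Theorem 3.** Fix $\varepsilon\in(0,1)$. As $p\to\infty$, uniformly for $\varepsilon\le\tau<1$,
> $$j_c(\tau T_c)-j_{\rm M}=\frac{2^{-p}}{4\ln2\,\sqrt{\pi p}}\,\bigl[\mathcal S(\tau)+o(1)\bigr].\tag{16}$$
> For all sufficiently large $p$, $j_c$ is analytic with $dj_c/dT<0$ on $[\varepsilon T_c,T_c)$. The function $\mathcal S$ decreases strictly from $\mathcal S(0^+)=\pi-3$ to $\mathcal S(1)=0$.

*Proof.* Put $\rho=e^{-\Lambda_c/2}/\sqrt{2\pi\Lambda_c}$, and let $O^*$ denote bounds that hold up to a power of $p$. From Ref. [5], $\Lambda_c=2p\ln2+o(1)$, $1-\mu_c=O^*(\rho)$ and $\beta_c^2=4\ln2+O^*(\rho)$.

With $x=\tau k$, $A=\beta_c^2\xi'(q)$, $H=\beta_c\gamma\xi'(m)$ and $\omega(q)=\xi(1)-\xi'(q)+\theta(q)$, the functionals become
$$\tau\varphi_{\rm SG}=\frac{\beta_c^2\omega(q)}{2\tau}-\frac{k\beta_c^2\theta(q)}2+\frac1k\ln\mathbb E\,e^{k\ell_\tau(\sqrt Az)},$$
$$\tau\varphi_{\rm FM}=\frac{\beta_c^2\omega(q)}{2\tau}-\beta_c\gamma\theta(m)+\mathbb E\,\ell_\tau(H+\sqrt Az).$$

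Let $\tau$ range over a small fixed complex neighborhood of $[\varepsilon,1]$, on which $\operatorname{Re}(1/\tau)\ge3/4$. Let $q,m,k,\gamma/\beta_c$ range over complex discs of radius of order $p^{-3}$ about $1$. Then $A,H=\Lambda_c+O(1/p)$, and the density of $H+\sqrt Az$ has modulus at most $C\rho\,e^{y+|y|/4}$.

The averages of $\ell_\tau(y)-y$, $1-\tanh(y/\tau)$ and $\operatorname{sech}^2(y/\tau)$ are therefore $O(\rho)$. On the SG side, $e^{k\ell_\tau}-2\cosh ky$ and $e^{k\ell_\tau}\operatorname{sech}^2(y/\tau)$ are integrable, so in particular $\mathbb Ee^{k\ell_\tau(\sqrt Az)}=2e^{k^2A/2}[1+O(\rho)]$. By Cauchy's estimates, the derivatives of these remainders are $O^*(\rho)$.

The stationarity equations thus take the form
$$m=1+O(\rho),\qquad q=1+O(\rho),\qquad \tfrac12k^2\beta_c^2[\xi(1)-\omega(q)]=\ln2+O^*(\rho),$$
where $\omega(q)=O(p^2|1-q|^2)$. For each phase they define a contraction of the polydisc. Its unique fixed point is analytic in $(\tau,\gamma)$ and lies within $O^*(\rho)$ of $m=q=\mu_c$, $k=1$.

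By stationarity, evaluating the functionals at the latter point causes an error $O^*(\rho^2)$. Using $w(\mu_c)=0$, and writing $h_c=\Lambda_c+\sqrt{\Lambda_c}z$, we obtain
$$\tau(\hat\varphi_{\rm SG}-\hat\varphi_{\rm FM})=\ln\mathbb Ee^{D_\tau(h_c)}-\mathbb ED_\tau(h_c)-(\gamma-\beta_c)\Bigl[\frac{\beta_c}2+O^*(\rho)\Bigr]+O^*(\rho^2).$$
The density of $h_c$ is $\rho\,e^{y-y^2/2\Lambda_c}$. By dominated convergence, the first two terms equal $\rho[\mathcal S(\tau)+o(1)]$. Rouché's theorem gives a unique analytic crossing $\hat\gamma(\tau)$, with
$$\frac{\beta_c(\hat\gamma-\beta_c)}{2\rho}\longrightarrow\mathcal S\tag{17}$$
locally uniformly in the complex neighborhood. Appendix C shows that $\hat\gamma=\gamma_c$ for real $\tau\in[\varepsilon,1)$. This proves Eq. (16).

The derivative $\partial_\tau D_\tau$ is the entropy of one spin in the field $y/\tau$, and is positive. Hence $D_\tau<0$ for $\tau<1$, and
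$$\mathcal S'(\tau)=\int(e^{D_\tau}-1)\,\partial_\tau D_\tau\cosh y\,dy<0\quad(\tau<1),\qquad \mathcal S'(1)=0,\qquad \mathcal S''(1)>0.$$
Equation (13) gives $\hat\gamma'(1)=0$. By Eq. (17) and analyticity, $\beta_c\hat\gamma'/[2\rho(1-\tau)]$ converges uniformly on $[\varepsilon,1]$ to $\mathcal S'/(1-\tau)$. This limit is strictly negative there, which proves the monotonicity.

Finally, an integration by parts gives
$$\mathcal S(0^+)=2\int_0^\infty\cosh y\,\ln(1+e^{-2y})\,dy-1=2\int_0^\infty(\operatorname{sech}y-e^{-y})\,dy-1=\pi-3.\qquad∎$$

## V. Discussion and conclusion

At the multicritical bias, no state of nonzero magnetization can tie with the spin glass below $T_c$. A vertical boundary can therefore arise only from an instability at infinitesimal magnetization, and this requires both marginality conditions of Theorem 1. The $2+3$ model satisfies the first and violates the second.

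For the pure model, Theorem 2 settles the two questions on the triple point left open in Ref. [5]. The curvature is positive because the free energy and the energy of a single spin do not fluctuate in proportion. At large $p$, Theorem 3 follows the boundary far from M and proves the monotonic reentrance that Ref. [5] observed numerically for $p=3$.

Some questions remain. All our statements concern $T>0$. For small $p$, monotonicity is proved only near $T_c$. When $\xi''(0)\beta_c^2=1$ and $\xi'''(0)<2\xi''(0)$, applying the criterion requires the susceptibility of the unbiased model, which we have not evaluated in general.

## Appendix A: Interpolation bounds

Let $X'$ be a centered Gaussian process with covariance $N\zeta_r(R)$ on a set $\Sigma\subset\{\pm1\}^N$. For any fields $h_i$ and any $\alpha$, we claim that
$$\frac1N\mathbb E\ln\sum_{\sigma\in\Sigma}e^{\beta X'+\sum_ih_i\sigma_i}\le\frac1N\sum_i\Phi_\alpha(r,h_i)-\frac{\beta^2}2\int_r^1t\xi''\alpha\,dt+o(1),\tag{A1}$$
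with an error depending only on $N$, $\beta$ and $\xi$. This is a form of Guerra's bound [19].

By continuity, it suffices to treat a step function $\alpha$ realized by a Ruelle cascade with weights $\pi_a$ and overlaps $q_{ab}\in[r,1]$, where $q_{aa}=1$. Take independent Gaussian fields $z_i(a)$ and $y(a)$, with covariances $\xi'(q_{ab})-\xi'(r)$ and $\theta(q_{ab})-\theta(r)$. Set
$$F(s)=\frac1N\mathbb E\ln\sum_{a,\sigma}\pi_a\exp\Bigl[\beta\sqrt s\,\bigl(X'(\sigma)+\sqrt Ny(a)\bigr)+\sum_i\bigl(\beta\sqrt{1-s}\,z_i(a)+h_i\bigr)\sigma_i\Bigr].$$
The cascade identities [20, Ch. 2] show that Eq. (A1) is the statement $F(1)\le F(0)+o(1)$. In the Gaussian integration by parts, all terms containing $r$ cancel, and
$$F'(s)=-\frac{\beta^2}2\,\mathbb E\bigl\langle\xi(R)-R\xi'(q_{ab})+\theta(q_{ab})\bigr\rangle.$$
The averaged quantity is nonnegative for $R\ge0$.

Negative overlaps are removed by Talagrand's positivity principle [20, Secs. 3.3–3.4]. It provides an independent perturbation, depending only on $\sigma$ and of variance $o(N)$, under which the averaged probability of $R<-\epsilon$ tends to zero for each $\epsilon>0$. The convergence is uniform over all unperturbed measures on the cube. We apply it to the $\sigma$ marginal at each $s$. The perturbation changes $F$ by $o(1)$, and Eq. (A1) follows.

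For Eq. (6), take $r=0$, $h_i=0$ and $\alpha\ge n$. Give the first level of the cascade the parameter $n$, and use an independent copy of $X$ on each first-level branch. Pairs on different branches have $q_{ab}=0$ and contribute nothing to $F'$, while the other pairs contribute as before. The endpoints are now
$$F(0)=\Phi_\alpha(0,0),\qquad F(1)=\frac1{nN}\ln\mathbb E\,Z(\beta,0)^n+\frac{\beta^2}2\int_0^1t\xi''\alpha\,dt.$$
This proves the inequality in Eq. (6), which is also a case of the fractional-moment formula in Ref. [11].

## Appendix B: Single-site inequalities

Let $h=\Lambda+\sqrt\Lambda z$. In this Appendix, $t=\tanh h$, $c=\operatorname{sech}h$ and $e=ht$. Even functions of $h$ may be averaged with a density proportional to $\cosh h\,e^{-h^2/2\Lambda}$. Integration by parts gives
$$\mathbb E[hF]=\Lambda\,\mathbb E[F'+tF]\quad(F\text{ odd}),\tag{B1}$$
$$\mathbb Ee=\Lambda,\qquad \operatorname{Cov}(F,e)=\Lambda\,\mathbb E[tF']\quad(F\text{ even}).\tag{B2}$$
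We also have $\mu'=\mathbb Ec^4=1-2\mu+\mu_4$.

**(a) Finiteness of $\mathcal Z$.** The Fourier representation of sech gives
$$1-\mu(\Lambda)=e^{-\Lambda/2}\,\mathbb E\operatorname{sech}(\sqrt\Lambda z)=\int_{-\infty}^\infty\frac{e^{-\Lambda(1+\nu^2)/2}}{2\cosh(\pi\nu/2)}\,d\nu.$$
Thus $\mu$ is analytic for $\Lambda>0$ and smooth at $0$, where its Taylor series has radius of convergence zero.

If $\mu(\beta_c^2\xi'(u))-u$ vanished to all orders at $u=0$, this series would be that of the local inverse of a polynomial, and would converge. Hence $w$ vanishes to finite order at $0$. Being nonpositive and analytic for $u>0$, it has the first two properties in Lemma 1.

**(b) Uniqueness of the triple point.** For integer $p$, related statements appear in Refs. [7,18,21]. Put $\kappa=\Lambda\mu'/\mu$ and $G(h)=\int_0^h\operatorname{sech}^3y\,dy$. Equation (B1) with $F=cG$ gives
$$\kappa=\frac{\mathbb E[t^2\phi]}{\mathbb E[t^2]},\qquad \phi=\frac{hcG}{t^2}.$$
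For $h>0$, we have $h\ge t$ and $G=(ct+\arcsin t)/2\ge t(1+c)/2$. Therefore
$$t\,(\ln\phi)'=\frac th-t^2+\frac{tc^3}G-2c^2\le\frac{c^2(c-1)}{1+c}<0.$$
The laws on $h>0$ proportional to $t^2\cosh h\,e^{-h^2/2\Lambda}$ increase with $\Lambda$ in likelihood-ratio order. Hence $\kappa$ decreases strictly from $1$ to $0$.

The left side of Eq. (12) minus its right side has derivative $\mu[1-(p-1)\kappa]/(2p)$. For $p=2$ there is no positive root. For $p>2$, the difference first decreases from $0$ and then increases to infinity. There is thus exactly one positive root, and $(p-1)\kappa<1$ there, which is $\lambda_{\rm M}>0$. For a monomial, every $u\in\mathcal Z$ gives a root $\Lambda_u$. This completes Lemma 1.

**(c) The bound $\mu+\mu^2<\Lambda$.** Both $t^2$ and $e/t^2$ increase with $|h|$. Chebyshev's association inequality with weight $t^2$, followed by Eq. (B2), gives
$$\mu_4\Lambda\le\mu\,\mathbb E[t^2e]=\Lambda\mu(3\mu-2\mu_4).$$
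Hence $\mu_4\le3\mu^2/(1+2\mu)$, and $(1+2\mu)\mu'\le1-\mu^2<1$. Integration proves the bound.

## Appendix C: Exactness of the branches at large $p$

Let $\tau\in[\varepsilon,1)$, and let $\gamma$ be real and in the disc of Sec. IV B. Facts 1 and 2 give
$$0\le\Gamma'\le\beta^2\xi''(1-\Gamma)\le Cp^2(1-\Gamma).\tag{C1}$$

**(a) SG branch.** We have $x=1$ at $\tau=1$ and $dx/d\tau=1+O^*(\rho)$, so $\varepsilon/2\le x<1$. In the variable $\Lambda=\beta^2\xi'(t)$, $I=\frac12\int(\Gamma-t)\,d\Lambda$. We distinguish three ranges.

- For $\Lambda\le1/2$ and large $p$, $\Gamma\le\Lambda\le2t/3$. Thus $I\le-\Lambda^2/8$.
- For $1/2\le\Lambda\le(\ln p)^2$, $\Gamma-t\le1-t=O(\ln p/p)$. Thus $I$ stays negative.
- For $\Lambda\ge(\ln p)^2$, we show below that $1-\Gamma$ is smaller than any power of $1/p$. By Eq. (C1), $\Gamma-t$ then decreases strictly. Its zero is $q$, so the maximum of $I$ in this range is $I(q)=0$.

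For $t<q$, $e^{x\Phi(t,y)}$ is proportional to $\mathbb E[2\cosh(y+\varsigma z)]^x$ for some $\varsigma\ge0$. The density of $Y_t$ relative to $N(0,\Lambda)$ is proportional to the same function. The elementary bounds
$$e^{x|u|}\le(2\cosh u)^x\le4\cosh xu,\qquad (1-\tanh u)(2\cosh u)^x\le4e^{-xu}$$
show that this density is at most $4e^{-x^2\Lambda/2}\cosh xy$, and that $1-\Phi_y^2\le8e^{-2x|y|}$. Hence $1-\Gamma\le32e^{-x^2\Lambda/2}$. Applying this at $\Lambda=(\ln p)^2$ and using the monotonicity of $\Gamma$ proves the claim.

Fact 3 now gives $P(\beta,0)=\hat\varphi_{\rm SG}=\beta\beta_c/2+o(1)$.

**(b) FM branch.** Let $h\ge p$, and let $q\in(0,1)$ solve $q=\mathbb E\tanh^2(h+\beta\sqrt{\xi'(q)}z)$. The variance of the field is $O(p)$. For $\alpha=\mathbf 1_{[q,1]}$, we therefore have $\Gamma\ge\Gamma(0)\ge1-e^{-cp}$. By Eq. (C1), $\Gamma-t$ decreases strictly, so $\alpha$ is the minimizer.

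The FM branch has $h=(1+o(1))\Lambda_c/\tau\ge p$. Hence $\hat\varphi_{\rm FM}=\Psi(\beta,m)+\beta\gamma\xi(m)$ at its magnetization $m$.

**(c) No other phase.** Let $m>0$ maximize $\Psi+\beta\gamma\xi$. Equation (1) gives $m^{p-2}\ge2/(\beta\gamma p)$, so $m\to1$ and the entropy $s_m$ of the slice tends to zero. The bound on the maximum of Gaussian variables gives $\Psi(\beta,m)\le s_m+\beta\sqrt{s_m}=o(1)$.

Comparison with $P(\beta,0)$ then forces $m^p\to1$, and so $h=\beta\gamma\xi'(m)\ge p$. By part (b), $(m,q)$ solves the FM equations and is exponentially close to $(1,1)$. It is therefore the fixed point found in Sec. IV B.

We conclude that $\varphi=\max(\hat\varphi_{\rm SG},\hat\varphi_{\rm FM})$. Since $\hat\varphi_{\rm FM}$ increases strictly with $\gamma$, it follows that $\gamma_c=\hat\gamma$.
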